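# Estimation of a $k$-monotone density: limit distribution theory without the spline conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabdaoui and Wellner derived the joint pointwise limit law of the Maximum Likelihood and Least Squares estimators of a $k$-monotone density and their derivatives. Their proof assumes a conjecture on Hermite interpolation by splines, which was later refuted. We give a short proof that needs neither the conjecture nor spline theory. The rates $n^{-(k-j)/(2k+1)}$ come from a weighted integration by parts, which shows that an error that is small at one scale is small at half that scale. Uniqueness of the limit process $H_k$ comes from the convexity of an explicit quadratic form. One argument covers both estimators, constructs $H_k$, and shows that the gap between successive knots is $O_p(n^{-1/(2k+1)})$.

## 1. Introduction

### 1.1. The estimation problem and earlier work

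Fix an integer $k\ge2$. The cone $\mathcal M_k$ of *$k$-monotone* functions consists of those $g$ on $(0,\infty)$ for which each of $g,-g',\dots,(-1)^{k-2}g^{(k-2)}$ is nonnegative, nonincreasing and convex. We observe an i.i.d. sample of size $n$ from a density $g_0\in\mathcal M_k$, with distribution function $G_0$ and empirical distribution function $\mathbb G_n$. The problem is to describe the Maximum Likelihood estimator (MLE) and the Least Squares estimator (LSE) at a point $x_0>0$ where $(-1)^kg_0^{(k)}(x_0)>0$.

The analogous problem for $k=1$ was solved by Prakasa Rao [14] and is not revisited here. Groeneboom, Jongbloed and Wellner [10, 11] solved the case $k=2$. For $k>2$, Balabdaoui and Wellner [3, Theorem 3.2] obtained the limit law conditionally on a conjecture, with much of the proof given in the report [2]. Balabdaoui, Foucart and Wellner [1] then disproved the conjecture for $k=3$ and indicated that their argument extends to larger $k$. Gao and Wellner [8] obtained global rates, but we know of no unconditional proof of the pointwise result for $k\ge3$.

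### 1.2. The gap problem and a way around it

The argument of [3] begins by bounding the distance between knots of the estimator. Across $2k-2$ successive knots, the $k$-fold integral of the LSE is a Hermite spline interpolant. One then needs a bound on the interpolation error that is uniform in the knots, and this is what fails when knots coalesce [1].

We bound the error of the estimator $\bar g_n$ directly. Near $x_0$ the true density satisfies the constraint $(-1)^kg^{(k)}\ge0$ strictly. If $\phi$ is a cutoff function and $\bar g_n$ is close to $g_0$, the blend $(1-\phi)\bar g_n+\phi g_0$ can therefore violate the constraint only where $\phi$ is tiny. Testing the optimality conditions against $\phi(\bar g_n-g_0)$ then gives a much better error bound on an interval half as long. Consistency starts this process, and it continues down to intervals of length of order $n^{-1/(2k+1)}$. The bound on the gaps is a by-product.

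Several ideas are borrowed. The plan of localizing, proving tightness and identifying the limit by uniqueness is that of [11] and [3]. Local perturbations are a familiar tool in shape-constrained estimation; see Dümbgen, Freitag and Jongbloed [6]. Weighted energy estimates for equations of arbitrary order were used by Bernis [5], and iteration over dyadic scales is standard in elliptic regularity theory [9]. The uniqueness proof is in the spirit of convexity arguments for the biharmonic equation [7]. The construction of $H_k$ from a weak limit and pathwise uniqueness follows the pattern of Yamada and Watanabe [16].

Section 2 describes the estimators. Section 3 states the theorems and derives them from four deterministic results, which are proved in Section 4. The Appendix contains two elementary probabilistic arguments.

*Notation.* We write $If(t)=\int_0^tf$ and $\|f\|_{s,r}=\sup_{|t-s|\le r}|f(t)|$. Derivatives are taken in the sense of distributions, and derivatives with jumps are taken right-continuous. The space $C(\mathbb R)$ carries the topology of locally uniform convergence. Constants $C$ depend only on $k$ and may change from line to line.

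## 2. The estimators and their optimality conditions

Let $K_y(x)=ky^{-k}(y-x)_+^{k-1}$. The integrable members of $\mathcal M_k$ are the mixtures $g=\int K_y\,dF(y)$ with $F$ a finite measure on $(0,\infty)$. With $G=Ig$, the inversion formula

$$F(t)=\sum_{j=0}^k\frac{(-t)^j}{j!}G^{(j)}(t)\tag{2.1}$$

holds at continuity points of $F$; see [15] and [4]. Let $F_0$ be the mixing distribution of $g_0$.

The LSE $\tilde g_n$ minimizes $\frac12\int g^2-\int g\,d\mathbb G_n$ over $\mathcal M_k\cap L_2$. The MLE $\hat g_n$ minimizes $\int g-\int\log g\,d\mathbb G_n$ over $\mathcal M_k\cap L_1$. The only fact about them that we quote is from [4]: *both exist and are finite positive combinations of kernels $K_\tau$.* The points $\tau$ are called the knots. We write $\bar g_n$ for either estimator, put $\bar G_n=I\bar g_n$, and define $\bar F_n$ from $\bar G_n$ by (2.1).

Put $\gamma=g_0(x_0)$. This is positive, since otherwise $g_0$ would vanish to the right of $x_0$ and $g_0^{(k)}(x_0)$ would be zero. Define

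$$d\nu_n=\begin{cases}\tilde g_n\,dx-d\mathbb G_n&\text{for the LSE},\\ \gamma\,(dx-d\mathbb G_n/\hat g_n)&\text{for the MLE},\end{cases}\qquad \Delta_n(y)=\int\frac{(y-x)_+^{k-1}}{(k-1)!}\,d\nu_n(x),$$

so that $\Delta_n^{(k)}=\nu_n$. The derivative of the criterion at $\bar g_n$ in the direction $K_y$ is a positive multiple of $\Delta_n(y)$. This direction is always feasible, and so is its opposite when $y$ is a knot. We recover the optimality conditions of [4]:

$$\Delta_n\ge0\ \text{ on }(0,\infty),\qquad \Delta_n=0\ \text{ at the knots}.\tag{2.2}$$

Consistency is also studied in [4]. The form we need has a short proof, given in the Appendix, which requires no condition on $g_0$ at $0$ or $\infty$.

**Lemma 2.1.** *Almost surely, $\int_c^d|\bar g_n-g_0|\to0$ for all $0<c<d<\infty$.*

## 3. The limit distribution

### 3.1. The convergence theorem

Let $W$ be a two-sided standard Brownian motion with $W(0)=0$, and set

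$$Y_k=I^{k-1}W+p_k,\qquad p_k(t)=\frac{(-1)^kk!}{(2k)!}\,t^{2k}.$$

This process has the same law as the process $Y_k$ of [3]. For continuous functions $Y$ and $H$, consider the conditions:

(i) $H\ge Y$;

(ii) $(-1)^kH^{(2k-2)}$ exists and is convex, that is, $\mu=(-1)^kH^{(2k)}$ is a nonnegative measure;

(iii) $\int(H-Y)\,d\mu=0$;

(iv) $H(t)-Y(t)=o(t^{2k})$ as $|t|\to\infty$.

**Theorem 3.1.** *Almost surely there is exactly one function $H_k$ satisfying (i)–(iv) with $Y=Y_k$. It is a measurable function of $Y_k$, and $H_k-Y_k$ is stationary.*

**Theorem 3.2.** *Suppose that $g_0^{(k)}$ exists and is continuous near $x_0>0$, and that $(-1)^kg_0^{(k)}(x_0)>0$. Then, for both the MLE and the LSE,*

$$\Big(n^{(k-j)/(2k+1)}\big(\bar g_n^{(j)}(x_0)-g_0^{(j)}(x_0)\big)\Big)_{j=0}^{k-1}\ \xrightarrow{d}\ \Big(c_j(x_0)H_k^{(k+j)}(0)\Big)_{j=0}^{k-1}$$

*and*

$$n^{1/(2k+1)}\big(\bar F_n(x_0)-F_0(x_0)\big)\ \xrightarrow{d}\ \frac{(-1)^kx_0^k}{k!}\,c_{k-1}(x_0)H_k^{(2k-1)}(0),$$

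*where*

$$c_j(x_0)=\bigg\{g_0(x_0)^{k-j}\bigg(\frac{(-1)^kg_0^{(k)}(x_0)}{k!}\bigg)^{2j+1}\bigg\}^{1/(2k+1)}.$$

*Moreover, for each fixed $p$, the $p$ nearest knots on each side of $x_0$ lie within $O_p(n^{-1/(2k+1)})$ of $x_0$.*

**Remark 3.1.** Conditions (i)–(iii) are those of [3, Theorem 3.1]. The fourth condition there requires, among other things, that $H_k-Y_k\to0$ ($k$ even) or $H_k'-Y_k'\to0$ ($k$ odd) as $|t|\to\infty$. Either requirement implies (iv), so any process meeting the definition in [3] equals ours.

That condition does have to be weakened. For every $k$ it asks that $H_k-Y_k\to0$ at $+\infty$. By stationarity this would force $H_k=Y_k$, which is impossible because $W$ is not differentiable. Nor can (iv) simply be dropped: for odd $k$, every large constant satisfies (i)–(iii).

### 3.2. The key results

The first two results express the compactness that comes from a one-sided bound on a derivative.

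**Lemma 3.1.** *Let $\ell\ge2$ and $L\ge0$. If $f^{(\ell)}\ge-L$ on $(-\frac34,\frac34)$, then for $0<h<\frac14$,*

$$\max_{0\le j<\ell}\|f^{(j)}\|_{0,1/2}\le C_\ell\Big(Lh+h^{-\ell}\int_{-3/4}^{3/4}|f|\Big).$$

*In particular, let $f_n^{(\ell)}\ge-L$ on an open interval, and let $j<\ell$. If $(f_n)$ is locally bounded in $L_1$, then $(f_n^{(j)})$ is locally uniformly bounded. If $f_n\to0$ locally in $L_1$, then $f_n^{(j)}\to0$ locally uniformly.*

**Lemma 3.2.** *Suppose that $(Y_n,H_n)\to(Y,H)$ in $C(\mathbb R)^2$, and that $(Y_n,H_n)$ satisfies (i)–(iii) on intervals increasing to $\mathbb R$. Then $(Y,H)$ satisfies (i)–(iii). If also $\mu(\{0\})=0$, then $H_n^{(j)}(0)\to H^{(j)}(0)$ for all $j\le2k-1$.*

Both estimators and the limit process will be instances of the following system. On an open interval $J$, let $u$ and $D$ be continuous, let $V$ be right-continuous and locally bounded, and let $\mu$ be a locally finite nonnegative measure. Suppose that

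$$D^{(k)}=au-V',\qquad(-1)^ku^{(k)}=\mu-b,\qquad D\ge0,\qquad\int D\,d\mu=0,\tag{3.1}$$

where $a$ and $b$ are measurable functions with $\frac12\le a\le2$ and $1\le b\le2\cdot k!$. One should think of $u$ as the estimation error and of $V$ as the noise. Their sizes at location $s$ and scale $r$ are measured by

$$N(s,r)=\max_{0\le j<k}r^{j-k}\|u^{(j)}\|_{s,r},\qquad\eta(s,r)=r^{-k-1}\|V-V(s)\|_{s,r}.$$

**Proposition 3.1.** *There is $\varepsilon_k\in(0,\frac1{3k}]$, depending only on $k$, with the following property. Let (3.1) hold, and let $0<\varepsilon\le\varepsilon_k$, $0<r_0\le R$ and $[s-R,s+R]\subset J$. Suppose that*

$$N(s,R)\le\varepsilon\qquad\text{and}\qquad\eta(s,r)\le\varepsilon^{4k+4}\ \text{ for all }r\in[r_0,R].$$

*Then for all $r\in[r_0,R]$ and $0\le j<k$,*

$$\|u^{(j)}\|_{s,r}\le C\varepsilon r^{k-j},\qquad\|D^{(j)}\|_{s,r}\le C\varepsilon r^{2k-j},\tag{3.2}$$

*and every subinterval of $[s-r,s+r]$ of length $6\varepsilon r$ has positive $\mu$-measure.*

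Let $\mathcal Y$ be the set of functions $I^{k-1}w+p_k$ with $w$ continuous, $w(0)=0$ and

$$\|w-w(s)\|_{s,1}=O(\log|s|)\qquad\text{as }|s|\to\infty.\tag{3.3}$$

By the reflection principle and the Borel–Cantelli lemma, $Y_k\in\mathcal Y$ almost surely.

**Proposition 3.2.** *For each $Y\in\mathcal Y$, at most one $H$ satisfies (i)–(iv).*

### 3.3. Proof of Theorems 3.1 and 3.2

We prove the two theorems together. For Theorem 3.1, any admissible $g_0$ will do, for instance $g_0(x)=e^{-x}$.

*Step 1: localization.* Put

$$\beta=\frac{(-1)^kg_0^{(k)}(x_0)}{k!},\qquad h_n=\Big(\frac{\gamma}{n\beta^2}\Big)^{1/(2k+1)},$$

so that

$$\beta h_n^{k-j}=c_j(x_0)\,n^{-(k-j)/(2k+1)}.\tag{3.4}$$

Choose $\delta>0$ so that $[x_0-2\delta,x_0+2\delta]$ has a neighborhood in $(0,\infty)$, of $G_0$-measure at most $\frac12$, on which $g_0^{(k)}$ is continuous and

$$1\le(-1)^kg_0^{(k)}/\beta\le2\cdot k!,\qquad|\gamma/g_0-1|\le\tfrac14.$$

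Let $R_n=\delta/h_n$. For $|t|\le2R_n$ and $x=x_0+h_nt$, define

$$u_n(t)=\frac{\bar g_n(x)-g_0(x)}{\beta h_n^k},\qquad D_n(t)=\frac{\Delta_n(x)}{\beta h_n^{2k}},\qquad b_n(t)=\frac{(-1)^kg_0^{(k)}(x)}\beta,$$

$$W_n(t)=\frac{(\mathbb G_n-G_0)(x)-(\mathbb G_n-G_0)(x_0)}{\beta h_n^{k+1}},\qquad V_n(t)=\int_0^ta_n\,dW_n,$$

where $a_n(t)=1$ for the LSE and $a_n(t)=\gamma/\hat g_n(x)$ for the MLE.

Apply Lemmas 2.1 and 3.1 to $(-1)^k(\bar g_n-g_0)$. They give $\|\bar g_n^{(j)}-g_0^{(j)}\|_{x_0,2\delta}\to0$ almost surely for $j<k$. Writing $N_n$ for the quantity $N$ formed from $u_n$, we conclude that almost surely

$$N_n(0,R_n)\to0,\qquad\|a_n-1\|_{0,r}\to0\ \text{ for each fixed }r.\tag{3.5}$$

Also, the event $\Omega_n=\{\|a_n-1\|_{0,2R_n}\le\frac12\}$ has probability tending to one.

On $\Omega_n$, the system (3.1) holds for $(u_n,D_n,V_n,a_n,b_n)$ on $(-2R_n,2R_n)$. Indeed, its first equation is $\Delta_n^{(k)}=\nu_n$ after rescaling. The measure $\mu_n$ in the second is a rescaling of $(-1)^k\bar g_n^{(k)}$, which is nonnegative and carried by the knots. The last two conditions are (2.2).

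*Step 2: rates and gaps.* Lemma A.1 states that $E\|W_n\|_{0,r}^2\le Cr$ for $r\le2R_n$. Markov's inequality at the radii $2^ir_0$ gives, for $\theta>0$,

$$P\big(\|W_n\|_{0,r}>\theta r^{k+1}\text{ for some }r\in[r_0,R_n]\big)\le C\theta^{-2}r_0^{-2k-1}.$$

On $\Omega_n$ the function $a_n$ is continuous and monotone, so integration by parts yields

$$\|V_n-W_n\|_{0,r}\le3\,\|a_n-1\|_{0,r}\,\|W_n\|_{0,r}.\tag{3.6}$$

In particular $\|V_n\|_{0,r}\le3\|W_n\|_{0,r}$. Fix $\varepsilon\le\varepsilon_k$ and $r_0>0$, and take $\theta=\varepsilon^{4k+4}/3$. In view of (3.5), Proposition 3.1 applies with $s=0$ and $R=R_n$ on an event of probability at least

$$1-C\varepsilon^{-8k-8}r_0^{-2k-1}-o(1).\tag{3.7}$$

Since $r_0$ may be taken large, it follows that

$$\|u_n^{(j)}\|_{0,r}+\|D_n^{(j)}\|_{0,r}=O_p(1)\qquad\text{for each fixed }r\text{ and }j<k.\tag{3.8}$$

If $6p\varepsilon<1$, then on the same event $\mu_n$ has at least $p$ atoms in each of $(-r_0,0)$ and $(0,r_0)$. This proves the assertion about the knots.

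*Step 3: subsequential limits.* On $\Omega_n$ and for $|t|\le R_n$, put

$$\mathbb Y_n=I^{k-1}V_n+I^k\big((1-a_n)u_n\big)+(-1)^kI^{2k}b_n,\qquad\mathbb H_n=\mathbb Y_n+D_n.$$

Extend both functions continuously by constants outside $[-R_n,R_n]$, and set both equal to zero off $\Omega_n$. By (3.1), on $\Omega_n$ and $(-R_n,R_n)$ we have $\mathbb H_n^{(k)}=u_n+(-1)^kI^kb_n$. Hence

$$(-1)^k\mathbb H_n^{(2k)}=\mu_n,\qquad\mathbb H_n^{(k+j)}(0)=u_n^{(j)}(0)\quad(0\le j<k).\tag{3.9}$$

Thus $(\mathbb Y_n,\mathbb H_n)$ satisfies (i)–(iii) on $(-R_n,R_n)$, trivially so off $\Omega_n$.

By Lemma A.1, $I^{k-1}W_n\Rightarrow I^{k-1}W$ on compact intervals. Also $b_n\to k!$ locally uniformly. Together with (3.5), (3.6) and (3.8), this gives $\mathbb Y_n\Rightarrow Y_k$ in $C(\mathbb R)$. The bounds on $D_n$ and $D_n'$ in (3.8) then show that $(\mathbb Y_n,\mathbb H_n)$ is tight.

Let $(Y,H)$ be a subsequential limit in law. By Skorokhod's representation and Lemma 3.2, it satisfies (i)–(iii) almost surely. Next, the condition

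$$H(t)-Y(t)\le C\varepsilon\max(r_0,|t|)^{2k}\qquad\text{for all }t$$

defines a closed set of pairs. By (3.2), (3.7) and the portmanteau theorem, it holds with probability at least $1-C\varepsilon^{-8k-8}r_0^{-2k-1}$. Letting $r_0\to\infty$ and then $\varepsilon\to0$ proves (iv).

*Step 4: identification of the limit.* We use the Lusin–Souslin theorem [13, Section 15.A]: a continuous injection from a Borel subset of a Polish space into a Polish space has a Borel image and a Borel inverse. It shows first that $\mathcal Y$ is Borel. Conditions (i)–(iii) define a closed set by Lemma 3.2, so the pairs $(Y,H)\in\mathcal Y\times C(\mathbb R)$ satisfying (i)–(iv) form a Borel set $\Gamma$. By Proposition 3.2, the projection $(Y,H)\mapsto Y$ is injective on $\Gamma$. Hence $\Gamma$ is the graph of a Borel map $\Psi$ with a Borel domain.

Step 3 shows that $Y_k$ lies in this domain almost surely, and that every subsequential limit has the law of $(Y_k,\Psi(Y_k))$. So $H_k=\Psi(Y_k)$ exists and is unique, and

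$$(\mathbb Y_n,\mathbb H_n)\Rightarrow(Y_k,H_k).$$

Now let $D=H_k-Y_k$ and $\mu=(-1)^kH_k^{(2k)}$. For fixed $s$, let $Y^s$ be built from $W(s+\cdot)-W(s)$ as $Y_k$ is built from $W$, and put $H^s=Y^s+D(s+\cdot)$. The function $Y^s-Y_k(s+\cdot)$ is a polynomial of degree less than $2k$, so $(-1)^k(H^s)^{(2k)}=\mu(s+\cdot)$. Therefore $(Y^s,H^s)\in\Gamma$ almost surely, that is, $H^s=\Psi(Y^s)$. Since $Y^s$ has the law of $Y_k$, both $D$ and $\mu$ are stationary. This completes the proof of Theorem 3.1.

In particular, $P(\mu(\{s\})>0)$ does not depend on $s$. Its integral over $s$ is zero by Fubini's theorem, because $\mu$ has only countably many atoms. So $\mu(\{0\})=0$ almost surely. Skorokhod's representation, Lemma 3.2 and (3.9) now give

$$\big(u_n^{(j)}(0)\big)_{j<k}\ \xrightarrow{d}\ \big(H_k^{(k+j)}(0)\big)_{j<k}.$$

By (3.4), this is the first assertion of Theorem 3.2.

*Step 5: the mixing distribution.* By (3.8), $\Delta_n^{(j)}(x_0)=O_p(h_n^{k+1})$ for all $j<k$. For the LSE, $(\bar G_n-\mathbb G_n)(x_0)=\Delta_n^{(k-1)}(x_0)$.

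For the MLE, split $\hat g_n$ according to the position of its knots. A kernel $K_\tau$ with $\tau\le x_0$ vanishes beyond $x_0$ and has $\nu_n$-integral zero by (2.2). On $(0,x_0]$, the remaining terms add up to the polynomial $\sum_{j<k}\hat g_n^{(j)}(x_0)(x-x_0)^j/j!$. Hence

$$\gamma\,(\bar G_n-\mathbb G_n)(x_0)=\int_{(0,x_0]}\hat g_n\,d\nu_n=\sum_{j=0}^{k-1}(-1)^j\hat g_n^{(j)}(x_0)\,\Delta_n^{(k-1-j)}(x_0).$$

In both cases $(\bar G_n-G_0)(x_0)=O_p(h_n^{k+1}+n^{-1/2})=o_p(h_n)$. The errors in $\bar g_n^{(j)}(x_0)$ for $j\le k-2$ are also $o_p(h_n)$. So (2.1) gives

$$\bar F_n(x_0)-F_0(x_0)=\frac{(-x_0)^k}{k!}\big(\bar g_n^{(k-1)}(x_0)-g_0^{(k-1)}(x_0)\big)+o_p(h_n),$$

and the second assertion follows. $\square$

## 4. The gap problem—an energy estimate

Everything in this section is deterministic.

### 4.1. One-sided bounds

**Proof of Lemma 3.1.** Let $M=\int_{-3/4}^{3/4}|f|$, and fix a smooth probability density $\psi$ supported in $(0,1)$. Since $f^{(\ell-1)}(t)+Lt$ is nondecreasing, for $|t|\le\frac12$ we have

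$$\int f^{(\ell-1)}(t-hv)\psi(v)\,dv-Lh\ \le\ f^{(\ell-1)}(t)\ \le\ \int f^{(\ell-1)}(t+hv)\psi(v)\,dv+Lh.$$

After $\ell-1$ integrations by parts, both integrals are at most $C_\ell h^{-\ell}M$ in absolute value. So $\|f^{(\ell-1)}\|_{0,1/2}\le B$, where $B=Lh+C_\ell h^{-\ell}M$.

Let $P$ be the Taylor polynomial of $f$ at $0$ of degree $\ell-2$. Then $\|(f-P)^{(j)}\|_{0,1/2}\le B$ for $j<\ell$, and so $\int_{-1/2}^{1/2}|P|\le M+B$. All norms on polynomials of degree at most $\ell-2$ are equivalent, and the inequality follows.

The statements about sequences follow by translation and scaling. For the last one, let $n\to\infty$ and then $h\to0$. $\square$

**Proof of Lemma 3.2.** Condition (i) is clear. The nonnegative measures $\mu_n=(-1)^kH_n^{(2k)}$ converge as distributions to $(-1)^kH^{(2k)}$. The limit is therefore a nonnegative measure $\mu$, and the convergence is vague. For continuous $\chi$ with compact support,

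$$\int\chi\,(H-Y)\,d\mu=\lim_n\int\chi\,(H_n-Y_n)\,d\mu_n=0,$$

which gives (iii).

By Lemma 3.1 with $\ell=2k$ and the Arzelà–Ascoli theorem, $H_n^{(j)}\to H^{(j)}$ locally uniformly for $j\le2k-2$. The one-sided derivatives of the convex functions $(-1)^kH_n^{(2k-2)}$ then converge wherever the limit is differentiable. This includes $0$ if $\mu(\{0\})=0$. $\square$

### 4.2. From one scale to the next

The next lemma is the central step of the paper.

**Lemma 4.1.** *If $\varepsilon_k$ is small enough, the following holds for $0<\varepsilon\le\varepsilon_k$. Suppose that (3.1) holds, $[s-r,s+r]\subset J$, $N(s,r)\le\varepsilon$ and $\eta(s,r)\le\varepsilon^{4k+4}$. Then:*

(a) *every subinterval of $[s-r,s+r]$ of length $3\varepsilon r$ has positive $\mu$-measure;*

(b) $\|D^{(j)}\|_{s,r}\le C\varepsilon r^{2k-j}$ *for $0\le j<k$;*

(c) $N(s,r/2)\le\varepsilon$.

**Proof.** The form of (3.1) is preserved when $u$, $D$ and $V$ are replaced by

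$$r^{-k}u(s+rt),\qquad r^{-2k}D(s+rt),\qquad r^{-k-1}\big(V(s+rt)-V(s)\big).$$

So we may assume $s=0$, $r=1$ and $V(0)=0$. On $[-1,1]$ we then have $|u^{(j)}|\le\varepsilon$ for $j<k$, and $|V|\le\varepsilon^{4k+4}$.

(a) Across a $\mu$-null interval of length $3\varepsilon$, the function $(-1)^ku^{(k-1)}$ would fall by at least $3\varepsilon$, since $b\ge1$. This contradicts $|u^{(k-1)}|\le\varepsilon$.

(b) Cut $[-1,1]$ into $2k$ equal intervals. Since $3\varepsilon\le1/k$ and $D$ vanishes on the support of $\mu$, each of them contains a zero of $D$. Using every other interval, we obtain $k$ zeros at mutual distances at least $1/k$. By (3.1),

$$D=P+I^k(au)-I^{k-1}V$$

for a polynomial $P$ of degree less than $k$. Hence $|(D-P)^{(j)}|\le3\varepsilon$ on $[-1,1]$ for $j<k$. In particular $|P|\le3\varepsilon$ at the $k$ separated zeros. Lagrange's formula bounds the coefficients of $P$ by $C\varepsilon$, and (b) follows.

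(c) Let $\omega(t)=1-t^2$, $m=k(4k+4)$ and $\phi=\omega^m$. On $[-1,1]$ we have $|\phi^{(j)}|\le C\omega^{m-k}$ for $j\le k$. By Leibniz's rule and (3.1),

$$(-1)^k(\phi u)^{(k)}=\phi\mu+\rho,\qquad\rho=-b\phi+(-1)^k\sum_{j=1}^k\binom kj\phi^{(j)}u^{(k-j)}.$$

Since $b\ge1$, there is a constant $C_1$, depending only on $k$, such that

$$\rho\le\omega^{m-k}\big(C_1\varepsilon-\omega^k\big)\le(C_1\varepsilon)^{m/k}=(C_1\varepsilon)^{4k+4}.\tag{4.1}$$

The second inequality holds because the middle expression is positive only where $\omega^k<C_1\varepsilon$.

Now $D^{(k-1)}+V$ is a primitive of $au$. We integrate by parts over $[-1,1]$, where $\phi$ removes all boundary terms:

$$\int a\phi u^2=-\int\big(D^{(k-1)}+V\big)(\phi u)'=\int\phi D\,d\mu+\int D\rho-\int V(\phi u)'.$$

The first term on the right is zero. The second is at most $C\varepsilon^{4k+4}$ by (4.1), because $0\le D\le C$. The third is at most $C\varepsilon^{4k+4}$ by the bound on $V$.

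Since $a\phi$ is bounded below on $[-\frac34,\frac34]$, the Cauchy–Schwarz inequality gives $\int_{-3/4}^{3/4}|u|\le C\varepsilon^{2k+2}$. Apply Lemma 3.1 to $(-1)^ku$ with $\ell=k$, $L=2\cdot k!$ and $h=\varepsilon^2$. It yields

$$N(0,\tfrac12)\le C\big(\varepsilon^2+\varepsilon^{-2k}\varepsilon^{2k+2}\big)=2C\varepsilon^2,$$

which is at most $\varepsilon$ if $\varepsilon_k$ is small enough. $\square$

**Proof of Proposition 3.1.** By (c) and induction, the hypotheses of Lemma 4.1 hold at every radius $r'=2^{-i}R\ge r_0$, $i\ge0$. Each $r\in[r_0,R]$ satisfies $r\le r'<2r$ for one such $r'$. The bound $N(s,r')\le\varepsilon$, together with (a) and (b) at radius $r'$, gives the conclusions at radius $r$. $\square$

### 4.3. Uniqueness of the limit

**Proof of Proposition 3.2.** Let $Y=I^{k-1}w+p_k\in\mathcal Y$, and let $H$ satisfy (i)–(iv). Then (3.1) holds on $\mathbb R$ with

$$u=(H-p_k)^{(k)},\qquad D=H-Y,\qquad V=w,\qquad a=1,\qquad b=k!.$$

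We first improve the growth bound (iv). By (3.3), $I^{k-1}w(t)=O(|t|^k\log|t|)$, so $H-p_k=o(t^{2k})$. Thus the functions $f_R(t)=(-1)^kR^{-2k}(H-p_k)(Rt)$ tend to zero locally uniformly as $R\to\infty$. They satisfy $f_R^{(2k)}\ge-k!$, so Lemma 3.1 gives $N(0,R)\to0$. Hence

$$N(s,|s|)\le2^kN(0,2|s|)\to0\qquad\text{as }|s|\to\infty.$$

Moreover, (3.3) gives $\eta(s,r)=O(r^{-k}\log|s|)$ uniformly over $\log|s|\le r\le|s|$, and this tends to zero because $k\ge2$. So for large $|s|$, Proposition 3.1 applies with $\varepsilon=\varepsilon_k$, $r_0=\log|s|$ and $R=|s|$. It shows that $\mu$ has unbounded support and that

$$|u^{(j)}(s)|+|D^{(j)}(s)|=O\big((\log|s|)^{2k}\big),\qquad0\le j<k.\tag{4.2}$$

Now let $H$ and $H_*$ be two solutions, and put $Z=H-H_*=D-D_*$. Then $Z^{(k)}=u-u_*$, so (4.2) bounds $Z^{(j)}$ for every $j\le2k-1$. By (i)–(iii),

$$(-1)^kZZ^{(2k)}=(D-D_*)(\mu-\mu_*)=-D\mu_*-D_*\mu\le0.$$

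Define the continuous function

$$Q=\frac12\sum_{|i|<k}(-1)^i(k-|i|)\,Z^{(k-1+i)}Z^{(k-1-i)}.$$

Write $S_i=Z^{(k+i)}Z^{(k-i)}$. The second derivative of the $i$th product in $Q$ is $S_{i-1}+2S_i+S_{i+1}$. The second difference of $i\mapsto(k-|i|)_+$ equals $-2$ at $0$, equals $1$ at $\pm k$, and vanishes elsewhere. Therefore, as measures,

$$Q''=S_0-(-1)^kS_k=\big(Z^{(k)}\big)^2-(-1)^kZZ^{(2k)}\ \ge\ \big(Z^{(k)}\big)^2.$$

So $Q$ is convex on $\mathbb R$, while $Q(s)=O((\log|s|)^{4k})=o(|s|)$. A convex function with sublinear growth in both directions is constant. Hence $Z^{(k)}=0$.

It follows that $Z$ is a polynomial and that $\mu=\mu_*$. Both $D$ and $D_*$ vanish on the support of this measure, which is an infinite set. Thus $Z=0$. $\square$

## 5. Conclusions

The limit law proposed by Balabdaoui and Wellner holds under their assumptions on $g_0$, with no conjecture. The proof dispenses with Hermite spline interpolation, monosplines, B-spline perturbations and entropy bounds for classes indexed by the knots. It also needs no separate construction of $H_k$, and the MLE enters the local analysis only through the bounded coefficient $a$ in (3.1).

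The counterexample of [1] causes no difficulty because we never work with *successive* knots. The only interpolation at knots is in Lemma 4.1(b), and there we are free to choose $k$ of them far apart.

The constants depend on $k$, and we have made no attempt to control this dependence. The argument therefore says nothing about the completely monotone case $k=\infty$ discussed in [3].

## Appendix: Proofs involving the empirical process

**Proof of Lemma 2.1.** Let $\kappa_n=\sup|\mathbb G_n-G_0|$, which is at most $1$ and tends to zero almost surely. Integration by parts shows that $|\int f\,d(\mathbb G_n-G_0)|$ is at most $\kappa_n$ times the total variation of $f$.

*The LSE.* Let $Tg(x)=xg(x)+k\int_x^\infty g$. Direct calculation gives $TK_y=yK_y$. So for an integrable mixture $g=\int K_y\,dF(y)$, the function

$$Tg(x)=\int yK_y(x)\,dF(y)=k\int(1-x/y)_+^{k-1}\,dF(y)$$

decreases from $k\int g$ to $0$. By (2.2) and Fubini's theorem,

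$$\int T\tilde g_n\,d\nu_n=0\le\int Tg_0\,d\nu_n.$$

Put $e=\tilde g_n-g_0$ and $M=\int e$. Since $d\nu_n=e\,dx-d(\mathbb G_n-G_0)$, we obtain

$$\int xe(x)^2\,dx+\frac k2M^2=\int e\,Te\le\int Te\,d(\mathbb G_n-G_0)\le k(M+2)\kappa_n.$$

As $\kappa_n\le1$, this forces $M\le4$. Hence $\int xe(x)^2dx\le6k\kappa_n\to0$, which implies the claim.

*The MLE.* We start from the same inequality as Jewell [12] and [11]. By (2.2), $\int K_y/\hat g_n\,d\mathbb G_n\le1$, with equality at the knots. Integrating against the mixing measures of $\hat g_n$ and $g_0$ gives

$$\int\hat g_n=1,\qquad\int\frac{g_0}{\hat g_n}\,d\mathbb G_n\le1.$$

Fix $\lambda>0$ and put $q_n=\hat g_n+\lambda$. By monotonicity of $g_0$ and $q_n$, the total variation of $1_{[c,d]}\,g_0/q_n$ is bounded uniformly in $n$. Hence $\int_c^dg_0^2/q_n\le1+o(1)$. By the Cauchy–Schwarz inequality,

$$\Big(\int_c^d|q_n-g_0|\Big)^2\le\int_c^dq_n\int_c^d\frac{(q_n-g_0)^2}{q_n}\le(1+\lambda d)\Big(2+\lambda d-2\int_c^dg_0+o(1)\Big).$$

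Letting $n\to\infty$ and then $\lambda\to0$, we find

$$\limsup_n\Big(\int_c^d|\hat g_n-g_0|\Big)^2\le2\Big(1-\int_c^dg_0\Big).$$

Enlarging $[c,d]$ can only increase the left side, and it sends the right side to zero. $\square$

**Lemma A.1.** *The process $W_n$ of Section 3.3 satisfies $E\|W_n\|_{0,r}^2\le Cr$ for $0<r\le2R_n$. Moreover, $I^{k-1}W_n\Rightarrow I^{k-1}W$ in $C[-r,r]$ for each fixed $r$.*

**Proof.** Note that $\beta h_n^{k+1}=(\gamma h_n/n)^{1/2}$. Let $\alpha_n$ be the uniform empirical process. Then $\sup_{0\le t\le r}|W_n(t)|$ has the law of $(\gamma h_n)^{-1/2}\sup_{v\le v_0}|\alpha_n(v)|$, where

$$v_0=G_0(x_0+h_nr)-G_0(x_0)\le\min\big(\tfrac12,\,2\gamma h_nr\big).$$

Since $\alpha_n(v)/(1-v)$ is a martingale, Doob's inequality gives $E\sup_{v\le v_0}\alpha_n(v)^2\le4v_0/(1-v_0)\le8v_0$. Negative $t$ are handled in the same way, and the moment bound follows.

The process $W_n$ is a sum of $n$ i.i.d. centered processes, each bounded by $(n\gamma h_n)^{-1/2}\to0$. Its covariance converges locally uniformly to that of $W$, because $g_0$ is continuous at $x_0$. Lindeberg's theorem therefore gives convergence of the finite-dimensional distributions of $I^{k-1}W_n$. These functions vanish at $0$, and by the moment bound their Lipschitz constants on $[-r,r]$ are $O_p(1)$. So they are tight. $\square$
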